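\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Act}{{\sf A}}
\newcommand{\Supp}{{\sf Supp}}
\newcommand{\CPre}{{\sf CPre}}
\newcommand{\Pre}{{\sf Pre}}
\DeclareMathOperator{\dom}{dom}
\let\emptyset\varnothing

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{{\bf A Fixpoint Formula for Synchronizing Stochastic Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a stochastic game with a weakly synchronizing objective, player~1 wins
almost-surely if, whatever the opponent does, the probability of being in a
target set at round~$t$ has limit superior~$1$. Doyen proved that deciding
whether player~1 wins is PSPACE-complete, and that pure strategies depending
only on the state and the round number are sufficient.

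We give a short and elementary proof of this theorem. We group the rounds into
epochs of one fixed length, chosen to make a predecessor operator idempotent.
The winning region is then described by a single $\mu$-calculus formula over
the original state space, and the algorithm evaluates this formula. Both the
winning and the spoiling strategies are built from its iterates. We also
recover the results on almost-sure eventually, strongly, and always
synchronizing.
\end{abstract}

\section{Introduction}\label{sec:intro}

Once both players have chosen a strategy, a stochastic game produces a sequence
of probability distributions over its states. Synchronizing objectives ask that
these distributions concentrate in a target set: once, infinitely often, from
some point on, or always. They were solved for Markov decision processes (MDPs)
by Doyen, Massart, and Shirmohammadi~\cite{DMS19}, and for two-player games by
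Doyen~\cite{Doy22,Doy23}. The main theorem for games concerns almost-sure
\emph{weakly} synchronizing, where the mass of the target must come arbitrarily
close to~$1$ infinitely often. It states that the decision problem is
PSPACE-complete, that pure counting strategies are sufficient, and that finite
memory is not~\cite[Theorem~3]{Doy22}.

There are two difficulties. First, the games are not determined, so a spoiling
strategy has to be tailored to an arbitrary strategy of player~1. The proof
in~\cite{Doy22} does this with two nested token constructions. The inner one
(Lemma~8 there) splits the probability mass into exponentially many
sub-distributions, indexed by a growing family of subsets of the target. The
outer one schedules exponentially many copies of the inner one. Second, winning
depends on the round number modulo periods that are only discovered as the
algorithm runs. The algorithm therefore works on subgames of larger and larger
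products of the game with a counter, and has to simulate them implicitly to
stay in polynomial space.

Our proof fixes the period in advance. We cut the play into \emph{epochs} of
$p=(5^n)!$ rounds, where $n$ is the number of states. What player~1 can
guarantee qualitatively in one epoch is described by an operator $\Pre$ on sets
of states, which is computable in polynomial space without writing down~$p$.
For a target set $T$, let
\[
 W=\nu Z.\,\mu Y.\,\nu X.\,\mu V.\ \Pre(Z,Y,X\cap T)\cup\Pre(Z,Y,X,V).
\]
We show that player~1 wins if and only if, for some~$j$, she can force the play
to be in $W$ after exactly $j$ rounds. No product game, subgame, or subset
construction is needed. Where the formula fails, its two disjuncts give
player~2 two ways of playing an epoch. A one-paragraph induction about these
replaces the inner token construction, and the spoiling strategy is the average
of $n$ pure strategies.

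\smallskip\noindent{\em Related Works.}
Doyen's proof is the only earlier one that we know of; statement numbers refer
to the arXiv version of~\cite{Doy22}. We keep several of its ideas, and reprove
them in the form we need. Averaging strategies of player~2 to fix a residue
modulo the period is Lemma~4 there. Our Lemma~\ref{lem:list} is a variant of
the register and substitution arguments of that paper, and resembles the latest
appearance records of~\cite{GH82}. Winning by gathering mass during longer and
longer phases comes from~\cite{DMS19,Doy22}, as do the constructions for the
lower bounds.

Predecessor operators with several arguments, and nested fixpoints over them,
are standard for almost-sure $\omega$-regular
objectives~\cite{AH00,Cha11,BMMSS22}. The signed colours in
Lemma~\ref{lem:pre} are the reward order of parity games~\cite{VJ00}, and
passing to an idempotent power is a standard device for finite semigroups. Our
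contribution is the characterization of weakly synchronizing by such a formula
over epochs, and the resulting proof. The upper bounds for almost-sure winning
use no earlier result about synchronization.

\section{Definitions}\label{sec:def}

\noindent{\em Stochastic games.}
We use the model of~\cite{Doy22}. A \emph{game} $\G=\langle
Q,\Act,\delta\rangle$ has finite nonempty sets $Q$ of states and $\Act$ of
actions. In a round that starts in state $q$, player~1 picks $a\in\Act$,
player~2 sees $a$ and picks $b\in\Act$, and the next state is drawn from the
distribution $\delta(q,a,b)$. Let $n=|Q|$ and let $\eta$ be the least positive
transition probability. We write $\Supp(d)$ for the support of a
distribution~$d$. The game is an \emph{MDP} if $\delta$ does not depend on~$b$,
and \emph{deterministic} if every $\Supp(\delta(q,a,b))$ is a singleton.

\smallskip\noindent{\em Strategies.}
A \emph{history} of length $t$ is a sequence $q_0\,a_0b_0\,q_1\dots q_t$. A
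\emph{strategy} $\sigma$ of player~1 maps histories to distributions on $\Act$.
A strategy $\tau$ of player~2 does the same, given also the current action of
player~1. A strategy is \emph{pure} if it never randomizes. A strategy of
player~1 is \emph{counting} if it depends only on $t$ and $q_t$, and
\emph{memoryless} if it depends only on $q_t$. It has \emph{finite memory} if
it is computed by a finite-state transducer reading the history. Given an
initial distribution $d_0$, a history is \emph{compatible} with $\sigma$ if it
has positive probability under $\sigma$ and some~$\tau$.

\smallskip\noindent{\em Synchronizing objectives.}
Given $d_0$, $\sigma$, and $\tau$, let $d_t$ be the distribution of the state
after $t$ rounds. Fix a target set $T\subseteq Q$. The strategy $\sigma$ is
\emph{almost-sure winning} from $d_0$ for \emph{always}, \emph{eventually},
\emph{weakly}, or \emph{strongly synchronizing} if for all $\tau$ we have,
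respectively,
\[
 \inf_t d_t(T)=1,\qquad \sup_t d_t(T)=1,\qquad
 \limsup_{t\to\infty} d_t(T)=1,\qquad \liminf_{t\to\infty} d_t(T)=1.
\]
It is \emph{sure winning} if for all $\tau$ we have $d_t(T)=1$ for,
respectively, all, some, infinitely many, or all but finitely many~$t$. The
\emph{membership problem} asks, given $\G$, $T$, and an initial state, whether
player~1 has a winning strategy.

\smallskip\noindent{\em Fixpoints.}
For a monotone map $g$ on the subsets of $Q$, the least and greatest fixpoints
are $\mu X.\,g(X)=g^n(\emptyset)$ and $\nu X.\,g(X)=g^n(Q)$. If $S\subseteq
g(S)$, then $S\subseteq\nu X.\,g(X)$. Let
$\CPre(S)=\{q\mid\exists a\,\forall b:\Supp(\delta(q,a,b))\subseteq S\}$.

\smallskip\noindent{\em Standard facts.}
We use the following facts. The first two are the equivalence of mixed and
behaviour strategies~\cite{Kuh53}, and the last two are backward induction.
\begin{itemize}
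\item[(F1)] Finitely many strategies of player~2 have an \emph{average}: a
strategy that induces, against every $\sigma$, the average of their probability
measures on plays.
\item[(F2)] Over a finite horizon, every strategy is equivalent to a finite
convex combination of pure strategies.
\item[(F3)] Over a finite horizon, if the cost of a play is a sum of terms
$c_t(q_t)$, then some pure counting strategy of player~1 minimizes, among all
her strategies, the worst-case expected cost.
\item[(F4)] We have $\Supp(d_0)\subseteq\CPre^j(S)$ if and only if player~1 has
a strategy whose compatible histories of length $j$ all end in $S$. It can then
be chosen pure and counting.
\end{itemize}
We also need a simple estimate.

\begin{lemma}\label{lem:level}
Consider a random process with a level in $\{1,\dots,m\}$, in which the history
before each step determines whether that step is \emph{calm}. Suppose that a
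calm step surely preserves the level, and that any other step lowers it with
conditional probability at least $\gamma>0$. Then the expected number of steps
that are not calm is at most $(2/\gamma)^m$.
\end{lemma}

\begin{proof}
The quantity $\phi=(\gamma/2)^{\text{level}}$ lies in $[(\gamma/2)^m,1]$, and
calm steps preserve it. After any other step, its conditional expectation is at
least $\gamma\cdot(2/\gamma)\,\phi=2\phi\geq\phi+(\gamma/2)^m$. The bound
follows by summing the expected increments.
\end{proof}

\smallskip\noindent{\em Overview of the results.}
Section~\ref{sec:sure} recalls sure winning. Section~\ref{sec:pre} defines the
operator $\Pre$, Section~\ref{sec:weak} proves the main theorem, and
Section~\ref{sec:other} treats the remaining objectives.

\section{Sure Synchronizing}\label{sec:sure}

If player~2 chooses all his actions uniformly at random, then every history
compatible with $\sigma$ has positive probability. As observed in~\cite{Doy22},
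sure winning in a game is therefore the same as sure winning in the MDP
obtained by fixing this \emph{uniform strategy}, and the results
of~\cite{DMS19} apply. We have nothing to simplify here. We will use only the
following result, as the source of PSPACE-hardness. It rests on the emptiness
problem for one-letter alternating automata~\cite{JS07}.

\begin{theorem}[{\cite[Theorem~2]{DMS19}}]\label{theo:sure}
Given an MDP, a state $q$, and a set $T$, it is PSPACE-complete to decide
whether $q$ is sure winning for eventually synchronizing in $T$, that is,
whether $q\in\CPre^j(T)$ for some $j\geq0$.
\end{theorem}

\section{Almost-Sure Synchronizing}\label{sec:as}

\subsection{A predecessor operator for epochs}\label{sec:pre}

A \emph{plan} is a pure strategy for a given number $k$ of rounds. A starting
state and a plan for each player determine the nonempty set $D$ of states that
have positive probability after $k$ rounds. Each state of $D$ has probability
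at least $\eta^k$. For $Z,Y,X,V\subseteq Q$, let $\Pre_k(Z,Y,X,V)$ be the set
of states from which player~1 has a plan that ensures, against all plans of
player~2,
\begin{equation}\label{eq:cond}
 D\subseteq Z\ \land\ \bigl(D\cap Y\neq\emptyset\ \lor\
 (D\subseteq X\ \land\ D\cap V\neq\emptyset)\bigr).
\end{equation}
This operator is monotone in each argument. Omitting the last arguments means
deleting the corresponding clauses of~\eqref{eq:cond}. Formally,
\[
 \Pre_k(Z,Y,X)=\Pre_k(Z,Y,X,Q),\quad
 \Pre_k(Z,Y)=\Pre_k(Z,Y,\emptyset),\quad
 \Pre_k(Z)=\Pre_k(Z,Q).
\]
By (F4), $\Pre_k(Z)=\CPre^k(Z)$. An \emph{epoch} is a block of $p=(5^n)!$
rounds. We write $\Pre$ for $\Pre_p$, and let $\gamma=\eta^p$.

\begin{lemma}\label{lem:pre}
For all $Z,Y,X,V\subseteq Q$ and $k\geq1$:
\begin{itemize}
\item[(a)] from every state outside $\Pre_k(Z,Y,X,V)$, player~2 has a plan that
falsifies~\eqref{eq:cond} against all plans of player~1;
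\item[(b)] $\Pre(Z,Y,X,V)$ can be computed in polynomial space;
\item[(c)] $\Pre(Z,Y,X)=\Pre\bigl(\Pre(Z),\,\Pre(Z,Y),\,\Pre(Z,Y,X)\bigr)$. In
particular, taking $Y=Q$, we have $\Pre(Z)=\Pre(\Pre(Z))$.
\end{itemize}
\end{lemma}

\begin{proof}
Encode $(Z,Y,X,V)$ by the colouring $c$ that gives each state $q$ the first
applicable colour in the list
\[
 -4\text{ if }q\notin Z,\qquad 3\text{ if }q\in Y,\qquad
 -2\text{ if }q\notin X,\qquad 1\text{ if }q\in V,\qquad 0\text{ otherwise.}
\]
For a nonempty family of colours, let $\dom$ be its member of largest absolute
value. Then~\eqref{eq:cond} says exactly that $\dom c(D)>0$. Note that $\dom$
equals $\max$ when $\max+\min>0$, and equals $\min$ otherwise. Hence raising
some colours of a family cannot lower its $\dom$. Define a map $\Phi$ on
colourings by
\[
 \Phi(c)(q)=\max_{a\in\Act}\ \min_{b\in\Act}\ \dom c\bigl(\Supp(\delta(q,a,b))\bigr).
\]

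We claim that in $k$ rounds from $q$, player~1 has a plan ensuring $\dom
c(D)\geq\Phi^k(c)(q)$, and player~2 has a plan ensuring $\dom
c(D)\leq\Phi^k(c)(q)$. This is clear for $k=0$. For $k>0$, the player chooses
the first action as in the definition of $\Phi(\Phi^{k-1}(c))(q)$, and
continues from each successor $q'$ with the plan given by induction. The set
$D$ is the union of the sets $D_{q'}$ obtained from these successors, so $\dom
c(D)$ is the $\dom$ of the colours $\dom c(D_{q'})$. The claim follows by
monotonicity of $\dom$. Thus $\Pre_k(Z,Y,X,V)=\{q\mid\Phi^k(c)(q)>0\}$, and (a)
holds.

There are $5^n$ colourings, so $\Phi^k(c)=\Phi^{2k}(c)$ for some $1\leq k\leq
5^n$. Since $k$ divides $p$, we get $\Phi^k(c)=\Phi^p(c)=\Phi^{2p}(c)$. To
compute this colouring, we update the pair $(\Phi^k(c),\Phi^{2k}(c))$ for
$k=1,2,\dots$ until its entries agree. This proves (b).

For (c), take $V=Q$, so that colour $0$ occurs neither in $c$ nor in
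$c'=\Phi^p(c)$. By the claim, the sets where $c'>-4$, where $c'=3$, and where
$c'>0$ are $\Pre(Z)$, $\Pre(Z,Y)$, and $\Pre(Z,Y,X)$, respectively. So $c'$ is
the colouring that encodes $(\Pre(Z),\Pre(Z,Y),\Pre(Z,Y,X),Q)$, and (c) follows
from $\Phi^p(c')=c'$.
\end{proof}

\subsection{Weakly synchronizing in stochastic games}\label{sec:weak}

Define
\[
 f(Z,Y,X,V)=\Pre(Z,Y,X\cap T)\cup\Pre(Z,Y,X,V),\qquad
 W=\nu Z.\,\mu Y.\,\nu X.\,\mu V.\ f(Z,Y,X,V).
\]
Informally, player~1 never leaves $Z$. Inside $X$, she makes progress (measured
by $V$) towards states from which one epoch takes her into $T$. Player~2 can
disturb this only by risking a move to a lower layer $Y$.

We show that $d_0$ is almost-sure winning for weakly synchronizing if and only
if $\Supp(d_0)\subseteq\CPre^j(W)$ for some $j$.

\smallskip\noindent{\em The winning strategy.}
Player~1 alternates between gathering the mass, for longer and longer, and
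firing it into $T$.

\begin{lemma}\label{lem:win}
If $\Supp(d_0)\subseteq\CPre^j(W)$ for some $j$, then there are a pure counting
strategy of player~1, an infinite set $J\subseteq\mathbb N$, and a constant $B$
such that $\sum_{t\in J}(1-d_t(T))\leq B$ against every strategy of player~2.
In particular, this strategy is almost-sure winning for weakly synchronizing.
\end{lemma}

\begin{proof}
Let $Y_0=\emptyset$ and $Y_{i+1}=\nu X.\,\mu V.\,f(W,Y_i,X,V)$. These sets
increase to $Y_n=Y_{n+1}=W$. Put $P_i=\Pre(W,Y_i)$ and
$R_i=\Pre(W,Y_i,Y_{i+1}\cap T)$. Then
\begin{equation}\label{eq:layer}
 Y_{i+1}=\mu V.\ R_i\cup\Pre(W,Y_i,Y_{i+1},V),
\end{equation}
and $P_i\subseteq R_i\subseteq Y_{i+1}$. In particular $\Pre(W)=P_n\subseteq
W$, so Lemma~\ref{lem:pre}(c) gives
\begin{equation}\label{eq:hold}
 R_i\subseteq\Pre(W,P_i,R_i).
\end{equation}

The \emph{level} of a state $q\in W$ is the position of the first set that
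contains it in the list
\[
 P_0,\ Y_1,\ P_1,\ Y_2,\ \dots,\ P_{n-1},\ Y_n.
\]
We give $q$ two plans for one epoch, called \emph{gather} and \emph{fire}. If
that first set is $P_i$, both plans witness $q\in\Pre(W,Y_i)$. If it is
$Y_{i+1}$, let $V_0=R_i$ and $V_{h+1}=R_i\cup\Pre(W,Y_i,Y_{i+1},V_h)$.
By~\eqref{eq:layer} these sets increase to $V_n=Y_{i+1}$. The \emph{depth} of
$q$ is the least $h$ with $q\in V_h$.
\begin{itemize}
\item At depth $h>0$, both plans witness $q\in\Pre(W,Y_i,Y_{i+1},V_{h-1})$.
\item At depth $0$, gather witnesses $q\in\Pre(W,P_i,R_i)$, which holds
by~\eqref{eq:hold}, and fire witnesses $q\in\Pre(W,Y_i,Y_{i+1}\cap T)$.
\end{itemize}
All these plans surely end in $W$. Player~1 first moves to $W$ in $j$ rounds,
and then plays phases $k=1,2,\dots$, where phase $k$ consists of $kn$ gathering
epochs followed by one firing epoch. Let $J$ be the set of times at which a
phase ends.

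Fix a pure strategy of player~2. The history before an epoch now determines the
set $D$ of that epoch. Call the epoch \emph{calm} if $D$ has no state of lower
level than the starting state. A calm epoch must start at the level of some
$Y_{i+1}$, and $D$ avoids $Y_i\cup P_i$. By~\eqref{eq:cond}, in a calm epoch:
\begin{itemize}
\item $D\subseteq Y_{i+1}$, so the level is preserved;
\item a positive depth decreases with probability at least $\gamma$;
\item from depth $0$, gathering surely ends at depth $0$ and firing surely ends
in $T$.
\end{itemize}
Hence, whatever the past, a group of $n$ consecutive gathering epochs has
probability at least $\gamma^n$ of containing an epoch that is not calm or of
ending at depth~$0$. If phase $k$ has only calm epochs and ends outside $T$,
then none of its $k$ groups did either, which has probability at most
$(1-\gamma^n)^k$. By Lemma~\ref{lem:level}, the expected number of epochs that
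are not calm is at most $(2/\gamma)^{2n}$. Therefore
\[
 \sum_{t\in J}(1-d_t(T))\ \leq\ B:=(2/\gamma)^{2n}+\sum_{k\geq1}(1-\gamma^n)^k<\infty.
\]
By (F2) applied to the partial sums, this bound holds against all strategies of
player~2.

It remains to obtain a counting strategy. By (F3), for each horizon $m$ some
pure counting strategy for $m$ rounds guarantees $\sum_{t\in J,\,t\leq
m}(1-d_t(T))\leq B$. Ordered by extension, these strategies form an infinite,
finitely branching tree. By K\"onig's lemma it has an infinite branch, which is
the required strategy.
\end{proof}

\smallskip\noindent{\em The spoiling strategy.}
The game $\G_{\sf lose}$ of~\cite{Doy22} shows what has to be done. It has
states $x,y,z$ and target $\{x,z\}$. In $x$, player~2 stays or moves to $y$. In
$y$, player~1 stays or moves to $z$. From $z$ the play returns to $x$. For
$Z=Q$ and $Y=\emptyset$, the iterates of $X$ are $Q,\{y\},\emptyset$, so
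$W=\emptyset$. During an epoch, player~2 can \emph{wait} in $x$, or he can
\emph{strike} by moving to $y$ in the last round. A strike hands the control to
player~1, so it may be impossible to repeat it in the next epoch. Player~2
therefore divides the mass into parts that strike in different sets of epochs.
The next lemma chooses these sets.

\begin{lemma}\label{lem:list}
Suppose that every set $I$ of positive integers either \emph{hits} or
\emph{misses} at each $k\in I$, and that this depends only on $I\cap[1,k]$. If
no set misses at $n$ consecutive elements of it, then there are sets
$I_1,\dots,I_n$ such that, for all but at most $n-1$ values of $k$, one of them
hits at $k$.
\end{lemma}

\begin{proof}
Keep a list of $n$ sets, all initially empty. At stage $k=1,2,\dots$, go
through the list from the front and add $k$ to each set in turn. As soon as a
set hits at $k$, move it to the front and end the stage. The stage \emph{fails}
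if all the sets miss. Later stages do not change any of these hits and misses.

Suppose that $n$ stages fail, and let $I$ be the last set of the list at the
$n$th failure. If $I$ has never hit, then it has at least $n$ elements and
misses at all of them. Otherwise, $I$ was at the front after its latest hit. It
has since moved back by one place in $n-1$ different stages. In each of them a
set behind $I$ was tried, so $I$ missed. It also misses at the current stage.
In both cases $I$ misses at $n$ consecutive elements, a contradiction.
\end{proof}

\begin{lemma}\label{lem:spoil}
If $d_0$ is almost-sure winning for weakly synchronizing, then
$\Supp(d_0)\subseteq\CPre^j(W)$ for some~$j$.
\end{lemma}

\begin{proof}
Say that a strategy of player~1 \emph{wins at residue $j$} if $\limsup_k
d_{j+kp}(T)=1$ against all strategies of player~2. Let $Z$ be the set of states
from which some strategy wins at residue~$0$. We first observe:
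\begin{itemize}
\item[$(*)$] if $\sigma$ wins at residue $j$, then every compatible history
$\rho$ of length congruent to $j$ modulo $p$ ends in $Z$.
\end{itemize}
Indeed, player~2 can give $\rho$ positive probability and then continue as he
likes. So the continuation of $\sigma$ after $\rho$ must win at residue $0$.

A winning strategy from $d_0$ wins at some residue $j<p$. Otherwise, we could
pick a counter-strategy for each residue, and their average would give
$\limsup_t d_t(T)<1$. By $(*)$ and (F4), $\Supp(d_0)\subseteq\CPre^j(Z)$. It
remains to show that $Z\subseteq W$, and for this it suffices that $Z$ is
contained in
\[
 Y=\mu Y'.\,\nu X.\,\mu V.\ f(Z,Y',X,V).
\]
Suppose not, and let $\sigma$ win at residue $0$ from a state of $Z\setminus
Y$. All plays below start in that state.

\smallskip\noindent{\em Striking and waiting.}
Let $X_0=Q$ and $X_{i+1}=\mu V.\,f(Z,Y,X_i,V)$. These sets decrease to $X_n=Y$.
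A state outside $Y$ has \emph{rank} $i\in\{0,\dots,n-1\}$ if it lies in
$X_i\setminus X_{i+1}$. Since
\[
 X_{i+1}=\Pre(Z,Y,X_i\cap T)\cup\Pre(Z,Y,X_i,X_{i+1}),
\]
Lemma~\ref{lem:pre}(a) gives player~2 two plans at each state of rank $i$.
Whenever $D\subseteq Z$, both ensure $D\cap Y=\emptyset$, and moreover:
\begin{itemize}
\item the plan \emph{strike} ensures that $D$ contains a state of rank less
than $i$ or a state outside $T$;
\item the plan \emph{wait} ensures that $D$ contains a state of rank less than
$i$ or only states of rank $i$.
\end{itemize}
For a set $I$ of positive integers, let $\tau_I$ be the pure strategy that
strikes in the epochs $k\in I$ and waits in the others (and plays a fixed
action in epochs that start in $Y$). Say that $I$ hits at $k\in I$ if
$d_{kp}(Q\setminus T)\geq\gamma^n/n$ under $\sigma$ and $\tau_I$, and that it
misses otherwise. This depends only on $I\cap[1,k]$.

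\smallskip\noindent{\em Among $n$ consecutive strikes, one hits.}
Let $k_1<\dots<k_n$ be consecutive elements of $I$. It suffices to show that,
with probability at least $\gamma^n$, one of these $n$ epochs ends outside $T$.
By (F2) and $(*)$, over the first $k_n$ epochs $\sigma$ is a convex combination
of pure strategies under which every epoch surely ends in $Z$. We prove the
bound for each of them. The history before an epoch then determines its set
$D$, and by induction $D\subseteq Z\setminus Y$.

Consider a history of positive probability that ends in a state of rank $i$,
just before epoch $k_1$ or a later epoch, with at least $i+1$ of the $n$
strikes still to come. We show by induction on $i$ that one of the remaining
strikes ends outside $T$ with conditional probability at least $\gamma^{i+1}$.
Let the play run until the first epoch that is a strike or whose set $D$
contains a state of rank less than $i$. The waiting epochs before it preserve
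the rank, so this epoch starts at rank $i$. Hence either it is a strike and $D$
contains a state outside $T$, or $D$ contains a state of rank less than $i$.
That state is reached with probability at least $\gamma$. In the first case we
are done. In the second case at least $i$ strikes remain, and the induction
hypothesis applies. As all ranks are less than $n$, applying this just before
epoch $k_1$ gives the bound $\gamma^n$.

\smallskip\noindent{\em Averaging.}
Take $I_1,\dots,I_n$ from Lemma~\ref{lem:list}. Against the average of
$\tau_{I_1},\dots,\tau_{I_n}$, we have $d_{kp}(Q\setminus T)\geq\gamma^n/n^2$
for all but finitely many $k$. So $\sigma$ does not win at residue $0$, a
contradiction.
\end{proof}

We obtain Theorems~2 and~3 of~\cite{Doy22}.

\begin{theorem}\label{theo:weak}
A distribution $d_0$ is almost-sure winning for weakly synchronizing if and
only if $\Supp(d_0)\subseteq\CPre^j(W)$ for some $j<2^n$. Deciding membership
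is PSPACE-complete, and is PSPACE-hard already for deterministic games.
Whenever player~1 wins, she wins with a pure counting strategy, but she may
need infinite memory.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:win} and~\ref{lem:spoil} give the characterization and the
counting strategy, since the sequence $\CPre^j(W)$ takes all its values for
$j<2^n$. The set $W$ is computed by four nested loops, which store a constant
number of subsets of $Q$ and call the procedure of Lemma~\ref{lem:pre}(b). We
then iterate $\CPre$ with an $n$-bit counter. All this takes polynomial space.

\smallskip\noindent{\em Hardness.}
We use the reduction of~\cite{Doy22}. Let $(\M,q,T_{\M})$ be an instance of
Theorem~\ref{theo:sure}. Replace each random choice by a choice of player~2
among the possible successors; this does not change $\CPre$. Add a sink, and a
state $q_\sharp$ that always leads to $q$. Give player~1 a new action that
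leads from $T_{\M}$ to $q_\sharp$, and from the other states of $\M$ to the
sink. In this deterministic game, let $T=\{q_\sharp\}$ and $C_j=\CPre^j(T)$. By
induction, $C_{j+1}=\CPre_{\M}^j(T_{\M})$ as long as $q\notin C_1\cup\dots\cup
C_j$. So the instance is positive if and only if $q\in C_j$ for some $j$.

If $q\in C_j$, then from $q$ player~1 can bring all the mass to $q_\sharp$
every $j+1$ rounds, and wins. Conversely, if she wins, then $W\neq\emptyset$,
so $Y_1\neq\emptyset$ in the notation of Lemma~\ref{lem:win}.
By~\eqref{eq:layer} we have $R_0\neq\emptyset$, hence $q_\sharp\in Y_1$. Now
$R_0\subseteq C_p$. Since every set $D$ is a singleton, Lemma~\ref{lem:pre}(c)
gives $\Pre(W,\emptyset,Y_1,C_p)\subseteq\Pre(C_p)=C_p$. Thus $Y_1\subseteq
C_p$ by~\eqref{eq:layer}, so $q_\sharp\in C_p$ and $q\in C_{p-1}$.

\smallskip\noindent{\em Memory.}
We use an MDP from~\cite{DMS19}, with states $x,y,z$, initial state $x$, and
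target $\{z\}$. From $x$ the play moves to $x$ or $y$, with probability
$\frac12$ each. In $y$, player~1 stays or moves to $z$. From $z$ the play
returns to $x$. Staying for $k$ rounds and then moving puts mass at least
$1-2^{1-k}$ in $z$, so doing this for $k=1,2,\dots$ is winning.

A finite-memory strategy induces a finite Markov chain. So there is $r\geq1$
such that $e_t=\lim_m d_{t+mr}$ exists for all $t$. Suppose that $\sup_t
d_t(z)=1$. As $d_t(x)>0$ for all $t$, the supremum is not attained, so
$e_t(z)=1$ for some $t$. But then $e_{t+1}(x)=1$ and
$e_t(x)=e_{t+r}(x)\geq2^{1-r}$, a contradiction. So no finite-memory strategy
wins, even for eventually synchronizing.
\end{proof}

\subsection{Other synchronizing objectives}\label{sec:other}

The following decomposition is Lemma~12 of~\cite{Doy22}, and goes back
to~\cite{Shi14} for MDPs.

\begin{lemma}\label{lem:event}
A distribution $d_0$ is almost-sure winning for eventually synchronizing if and
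only if it is almost-sure winning for weakly synchronizing or
$\Supp(d_0)\subseteq\CPre^j(T)$ for some $j$.
\end{lemma}

\begin{proof}
Each condition is clearly sufficient. Conversely, let $\sigma$ be almost-sure
winning for eventually but not for weakly synchronizing, and let $\tau$ give
$\limsup_t d_t(T)<1$. Against the average of $\tau$ and the uniform strategy,
the limit superior is still less than $1$, while the supremum is $1$. So
$d_j(T)=1$ for some $j$. Hence every compatible history of length $j$ ends in
$T$, and (F4) applies.
\end{proof}

Strongly synchronizing is handled by the arguments of Section~\ref{sec:weak},
with epochs of one round and with no gathering or waiting.

\begin{lemma}\label{lem:strong}
Let $W'=\nu Z.\,\mu Y.\,\nu X.\ \Pre_1(Z,Y,X\cap T)$. A distribution $d_0$ is
almost-sure winning for strongly synchronizing if and only if
$\Supp(d_0)\subseteq W'$, and then a pure memoryless strategy wins.
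\end{lemma}

\begin{proof}
Let $Y_0=\emptyset$ and $Y_{i+1}=\nu X.\,\Pre_1(W',Y_i,X\cap T)$, so that
$Y_n=W'$. Give level $i+1$ to the states $q\in Y_{i+1}\setminus Y_i$, and let
player~1 play there an action witnessing $q\in\Pre_1(W',Y_i,Y_{i+1}\cap T)$.
Against a pure strategy, each round either lowers the level with probability at
least $\eta$, or surely preserves it and ends in $T$. By Lemma~\ref{lem:level}
and (F2), if $\Supp(d_0)\subseteq W'$ then
$\sum_{t\geq1}(1-d_t(T))\leq(2/\eta)^n$ against every strategy. So
$d_t(T)\to1$.

Conversely, let $Z$ be the set of winning states. As in $(*)$, all histories
compatible with a winning strategy end in $Z$, including those of length~$0$.
So it suffices to show that $Z$ is contained in $Y=\mu Y'.\,\nu
X.\,\Pre_1(Z,Y',X\cap T)$. Define ranks from $X_0=Q$ and
$X_{i+1}=\Pre_1(Z,Y,X_i\cap T)$. Lemma~\ref{lem:pre}(a) gives a one-round
strike at each state outside $Y$. Given a winning strategy from a state of
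$Z\setminus Y$, let player~2 strike in every round. The induction on ranks in
Lemma~\ref{lem:spoil} shows that, among any $n$ consecutive rounds, one ends
with mass at least $\eta^n/n$ outside $T$. This contradicts $d_t(T)\to1$.
\end{proof}

We conclude with the summary statement, Theorem~4 of~\cite{Doy22}.

\begin{theorem}\label{theo:all}
For almost-sure always and strongly synchronizing, membership is decidable in
polynomial time, and player~1 needs only pure memoryless strategies.

For almost-sure eventually and weakly synchronizing, membership is
PSPACE-complete. Player~1 needs only pure counting strategies, but may need
infinite memory.
\end{theorem}

\begin{proof}
A strategy wins for always synchronizing exactly when all its compatible
histories end in $T$. This is a safety game, won by a pure memoryless strategy
from the states of $\nu X.\,T\cap\CPre(X)$ and lost elsewhere. This set and the
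set $W'$ of Lemma~\ref{lem:strong} are computable in polynomial time.

Weakly synchronizing is Theorem~\ref{theo:weak}. For eventually synchronizing,
the upper bound and the counting strategies follow from Lemma~\ref{lem:event},
Theorem~\ref{theo:weak}, and (F4). In the game of the hardness proof, both
conditions of Lemma~\ref{lem:event} are equivalent to the instance being
positive, so the same reduction applies. The memory lower bound was proved with
Theorem~\ref{theo:weak}.
\end{proof}

\section{Conclusion}

Over epochs of a suitable fixed length, almost-sure weakly synchronizing is
solved by a fixpoint formula of the kind used for state-based objectives. The
length of the epochs matters in two places for the upper bound: it makes $\Pre$
computable in polynomial space, and it lets player~1 hold the gathered mass
until she fires, by~\eqref{eq:hold}. The spoiling argument works for epochs of
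any length.

The price of a single period is that the constants $\gamma$ and $B$ are far
from optimal. In particular, the mass that our spoiling strategy is shown to
keep outside the target is much smaller than in~\cite{Doy22}. These constants
affect neither the theorems nor the algorithm.

\end{document}
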